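# Heavy Tails and Large Deviations of Distributed Stochastic-Gradient Learning: Steady-State Performance for Small Step-Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic gradient descent (SGD) with constant step-size $\mu$, applied to least squares, is the LMS filter. Its steady-state error is nearly Gaussian at small scales, yet it has a power-law tail. This work determines the probability of large errors as $\mu\to0$, for one filter and for symmetric networks of filters with arbitrary, agent-dependent regressor covariances. There are three main results. First, the tail index is asymptotic to $\kappa b/\mu$, where $b$ is the batch size and $\kappa$ is given explicitly by the resolvent of the combination matrix. Second, for Gaussian regressors, the probability of exceeding a fixed error level decays exponentially in $1/\mu$, and we identify the exponent. Third, for one filter, the Gaussian approximation gives the correct exponent exactly up to a threshold that we compute. It follows that diffusion cooperation lightens the tail while consensus cooperation makes it heavier. On graphs of bounded degree, neither the tail index nor the exponent at a fixed level grows without bound with the number of agents.

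## I. Overview

A constant step-size keeps a learning algorithm responsive to new data, at the price of a permanent random error. For least squares, the typical size of this error is classical: its variance is proportional to $\mu$, and $S$ cooperating agents divide it by $S$ [2], [3]. Rare errors behave differently. The data multiply the current error, and this creates polynomial tails even when all the data are Gaussian [6], [7].

Two questions arise:

- How does the tail index depend on the step-size, the data and the network?
- How fast does the probability of an error of fixed size vanish with $\mu$?

We answer both, to leading order as $\mu\to0$.

### A. Related Work

The power law for SGD was derived from Kesten's theory [5] by Gürbüzbalaban, Şimşekli and Zhu [6]; see also [7]. For one agent with isotropic Gaussian regressors, [6] reduces the index to the root of a scalar equation, and Damek and Mentemeier [8] extend the analysis to rotation-invariant laws. In the isotropic Gaussian case, our constant can be recovered from that equation by Laplace's method. Without rotation invariance, the index is described implicitly, through the growth of moments of random matrix products. Explicit bounds are known for a continuous-time surrogate [9]. Moment bounds of order $1/\mu$ for linear stochastic approximation appear in [11].

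The closest work on networks is that of Gürbüzbalaban, Hu, Şimşekli, Yuan and Zhu [10]. They estimate the index of decentralized SGD and show that its tails are heavier than those of centralized SGD. They also find that the comparison with isolated agents can go either way, depending on the parameters. To our knowledge, the exact small-step asymptotics of the index have not been found for anisotropic data or for general networks.

Large deviations of stochastic approximation are studied in [12] and, for the stationary law of SGD, by Azizian, Iutzeler, Malick and Mertikopoulos [13]. The latter work assumes sub-Gaussian gradient noise. This excludes LMS with Gaussian data, whose gradient noise is a product of Gaussian variables. Recent work on Gaussian approximation of the steady state and the resulting tail bounds includes [14], [15].

### B. From Detection to Estimation

Our method comes from the study of adaptive *detection* by Matta, Braca, Marano and Sayed [1]. They reverse time to write the steady state as a series, and evaluate its logarithmic moment generating function at arguments of order $1/\mu$. They then pass to a Riemann integral, using geometric mixing to remove the network from the limit. Their exponents are linear in $S$ and independent of the topology.

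The weights in their series are deterministic. In estimation the weights are products of random matrices, and the moment generating function is infinite. We keep the reversal and the scaling, and use *moments* of order $1/\mu$. We also keep the Riemann-sum step, but apply it only between exceptional samples. Those samples survive in the limit, and they carry the dependence on the network.

Two further ideas are borrowed. Exponential tails are known to produce jumps in large deviation paths [16], and our energy estimates are in the spirit of the energy-conservation method of [2].

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the spectral norm and $\|\cdot\|_p$ for the $L^p$ norm. The standard basis vectors are $e_k$, and $J=\mathbb 1\mathbb 1^T/S$. The letter $K$ denotes constants that do not depend on $\mu$ and may change between lines.

## II. Preliminaries and Main Results

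### A. The Model

A network of $S\ge1$ agents estimates $w^o\in\mathbb R^M$. At time $n$, agent $k$ receives an $M\times b$ matrix $U_{k,n}$ of regressors and the responses $d_{k,n}=U_{k,n}^Tw^o+v_{k,n}$. Its stochastic gradient is
$$\nabla_{k,n}(w)=b^{-1}U_{k,n}(U_{k,n}^Tw-d_{k,n}).$$
We consider the two standard ways of cooperating:
$$\text{diffusion:}\quad w_{k,n}=\sum_\ell a_{k\ell}\big[w_{\ell,n-1}-\mu\nabla_{\ell,n}(w_{\ell,n-1})\big],$$
$$\text{consensus:}\quad w_{k,n}=\sum_\ell a_{k\ell}w_{\ell,n-1}-\mu\nabla_{k,n}(w_{k,n-1}).$$
The second is the decentralized SGD of [10]. Set $C=A=[a_{k\ell}]$ for diffusion and $C=I$ for consensus. The following assumptions hold throughout.

**Network.** The matrix $A$ is symmetric and stochastic, with $\rho=\|A-J\|<1$. For diffusion we also require $A\succeq0$, which holds for lazy weights.

**Data.** All regressors and noise entries are independent. The noise entries are $\mathcal N(0,\sigma^2)$, with $\sigma>0$. The regressors of agent $k$ are copies of a vector $u_k$ such that, for some $\lambda_k\in(0,\infty)$,
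$$R_k=\mathbb E\,u_ku_k^T\succ0,\qquad \ln\mathbb P[|u_k|^2>y]=-\frac{y}{2\lambda_k}+o(y)\quad(y\to\infty).\tag{1}$$

By *Gaussian regressors* we mean $u_k\sim\mathcal N(0,R_k)$. Then (1) holds with $\lambda_k=\|R_k\|$. We write $\lambda_*=\max_k\lambda_k$ and $\varepsilon=\mu/b$, and keep $S$, $M$ and $b$ fixed.

### B. Main Results

Let $x_k^\star$ be the steady-state error of agent $k$. Its *tail index* is
$$\alpha_k(\mu)=\sup\{p:\mathbb E|x_k^\star|^p<\infty\}.$$
Define $f_\ell(r)=[C(A+rI)^{-1}]_{\ell\ell}$. The first scaling law is
$$\boxed{\ \alpha_k(\mu)\sim\frac{\kappa\,b}{\mu},\qquad \frac1\kappa=\max_\ell\,\max_{r>1}\ 2\lambda_\ell\,f_\ell(r)\ln r\ }\tag{2}$$
The maximum is attained, because $f_\ell(r)\ln r$ is positive for $r>1$ and vanishes at $r=1$ and at infinity. For one filter, (2) gives
$$\kappa=\frac{r_0}{2\lambda_1},\qquad r_0(\ln r_0-1)=1,\qquad r_0\approx3.591.$$

The second scaling law, for Gaussian regressors, is
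$$\boxed{\ \mathbb P[|x_k^\star|>t]=e^{-(b/\mu)[V_k(t)+o(1)]}\ }\tag{3}$$
The function $V_k$ is identified in Theorem 3. It equals $St^2/\sigma^2$ for small $t$ and is asymptotic to $\kappa\ln t$ for large $t$. It therefore connects the Gaussian regime to the power law.

## III. Existence of Steady-State Distribution

Let $B=C^{1/2}$, $\mathcal A=A\otimes I_M$, $\mathcal B=B\otimes I_M$ and $\Pi=J\otimes I_M$. These matrices commute and have norm one, and $\mathcal A\Pi=\mathcal B\Pi=\Pi$.

For a block-diagonal matrix $G$ with $S$ blocks of size $M\times b$, put
$$D=GG^T,\qquad \Gamma(G)=\mathcal BD\mathcal B,\qquad T(G)=\mathcal A-\Gamma(G),\qquad g(G)=\sum_\ell\frac{\operatorname{tr}D_\ell}{2\lambda_\ell},$$
where the $D_\ell$ are the diagonal blocks of $D$. The matrix $T(G)$ is symmetric, and $T(G)\preceq I$.

Let $G_n=\sqrt\varepsilon\operatorname{diag}(U_{1,n},\dots,U_{S,n})$, $T_n=T(G_n)$ and $\Gamma_n=\Gamma(G_n)$. Stack the errors $w_{k,n}-w^o$ in $x_n$ and the noises in $v_n$. Both strategies then read
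$$x_n=(\mathcal A-\mathcal B^2G_nG_n^T)\,x_{n-1}+\sqrt\varepsilon\,\mathcal B^2G_nv_n.\tag{4}$$

The constant $\kappa$ enters through a deterministic inequality.

**Lemma 1.** *For every $G$, we have $\|T(G)\|\le e^{g(G)/\kappa}$.*

*Proof.* The case $G=0$ is clear. Otherwise let $r=e^{g(G)/\kappa}>1$. By the definition of $\kappa$,
$$\operatorname{tr}\big[G^T\mathcal B(\mathcal A+rI)^{-1}\mathcal BG\big]=\sum_\ell f_\ell(r)\operatorname{tr}D_\ell\le\frac{g(G)}{\kappa\ln r}=1.$$
Hence $\|(\mathcal A+rI)^{-1/2}\mathcal BG\|\le1$, that is, $\Gamma(G)\preceq\mathcal A+rI$. So $-rI\preceq T(G)\preceq I$. ∎

Define
$$P_n=\sum_{i=1}^nT_1\cdots T_{i-1}\,\Gamma_i\,T_{i-1}\cdots T_1,$$
and let $P_\infty$ be its increasing limit.

**Lemma 2.** *Fix $0<\kappa'<\kappa$ and set $p=\kappa'/\varepsilon$. There are $\varrho<1$ and $K$ such that, for all small $\varepsilon$, all unit vectors $z$ and all $n\ge0$,*
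$$\mathbb E|T_1z|^p\le\varrho,\qquad \mathbb E\big[z^T(P_\infty-P_n)z\big]^{p/2}\le K^p\varrho^n.$$

*Proof.* See Appendix A. ∎

**Theorem 1** *(Steady-state distribution). For all small $\mu$ and any initial condition, $x_n$ converges in distribution to*
$$\boxed{\ x^\star=\sqrt\varepsilon\,\mathcal B\sum_{i\ge1}T_1\cdots T_{i-1}\,\mathcal BG_iv_i\ }\tag{5}$$
*Given the regressors, $x^\star$ is centered Gaussian with covariance $\varepsilon\sigma^2\mathcal BP_\infty\mathcal B$.*

*Proof.* By (4), $x_1=\mathcal By$ for some $y$. Since $(\mathcal A-\mathcal B^2D)\mathcal B=\mathcal BT$,
$$x_n=\mathcal BT_n\cdots T_2\,y+\sqrt\varepsilon\,\mathcal B\sum_{i=2}^nT_n\cdots T_{i+1}\mathcal BG_iv_i.$$
The first term tends to zero in probability by Lemma 2. Reversing the order of the i.i.d. data, as in [1], turns the second term into a partial sum of (5). By Lemma 2, the expected norms of the terms of (5) decay geometrically, so the series converges almost surely. The last claim follows because the $v_i$ are Gaussian and independent of the regressors. ∎

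## IV. The Small-$\mu$ Regime

### A. The Tail Index

**Theorem 2** *(Power-law tails). For every $\eta>0$ there are $t_0$ and $\mu_0$ such that, for every agent $k$, all $t\ge t_0$ and all $\mu\le\mu_0$,*
$$\boxed{\ t^{-(\kappa+\eta)b/\mu}\le\mathbb P[|x_k^\star|>t]\le t^{-(\kappa-\eta)b/\mu}\ }$$
*In particular, (2) holds.*

*Proof.* See Appendix B. ∎

### B. Implications of Theorem 2

Let $\kappa^{\rm nc}=r_0/(2\lambda_*)$ be the constant of the worst agent when there is no cooperation. Centralized SGD is diffusion with $A=J$, and its constant is $S\kappa^{\rm nc}$.

**Corollary 1.** *Let $S\ge2$ and $\Lambda=\max_\ell\lambda_\ell a_{\ell\ell}$. The constants for consensus and diffusion satisfy*
$$\kappa^{\rm con}<\kappa^{\rm nc}<\kappa^{\rm dif}\le S\kappa^{\rm nc},\qquad \frac{e}{2\Lambda}\le\kappa^{\rm dif}\le\frac{r_0}{2\Lambda}.$$

*Proof.* The spectral measure of $A$ at $e_\ell$ has mean $a_{\ell\ell}$. It has mass $1/S$ at $1$, and the rest of its mass lies below $1$. The number $f_\ell(r)$ is the integral against this measure of $1/(a+r)$ for consensus, and of $a/(a+r)$ for diffusion.

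So $f_\ell(r)>1/(1+r)$ for consensus and $f_\ell(r)<1/(1+r)$ for diffusion. For diffusion we also have
$$\frac1{S(1+r)}\le\frac{a_{\ell\ell}}{1+r}\le f_\ell(r)\le\frac{a_{\ell\ell}}r.$$
Insert these bounds in (2), using $\max_r\frac{\ln r}{1+r}=\frac1{r_0}$ and $\max_r\frac{\ln r}r=\frac1e$. ∎

Three points deserve comment.

1. All agents have the same index to leading order. It is set by the agent that attains the maximum in (2).
2. For small step-sizes, the comparison raised in [10] has a definite answer in every dimension and on every admissible graph: consensus has heavier tails than even the worst isolated agent. Diffusion has lighter tails than that agent. This parallels the mean-square comparison of Tu and Sayed [4].
3. Suppose agent $\ell$ has $\Delta$ neighbors. For diffusion, $a_{\ell\ell}\ge[A^2]_{\ell\ell}\ge1/(\Delta+1)$, so $\kappa^{\rm dif}\le(\Delta+1)r_0/(2\lambda_\ell)$. The gain from cooperation is limited by the degree, however large $S$ is.

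### C. Large Deviations

From here on the regressors are Gaussian. The exponent is expressed through two kinds of *moves*. Each move has a map $T$, a gain $\Gamma$ and a cost $c$.

A **jump** represents a single step. It is specified by a matrix $G$ as in Section III, and has
$$T=T(G),\qquad \Gamma=\Gamma(G),\qquad c=\tfrac12\sum_\ell\operatorname{tr}(R_\ell^{-1}D_\ell).$$

A **drift** represents $\tau/\mu$ steps whose sample covariances are $H_1,\dots,H_S\succ0$. With $\bar H=S^{-1}\sum_\ell H_\ell$, it has
$$T=J\otimes e^{-\tau\bar H},\qquad \Gamma=\tfrac12J\otimes(I-e^{-2\tau\bar H}),\qquad c=\tau\sum_\ell\Phi_\ell(H_\ell),$$
where
$$\Phi_\ell(H)=\tfrac12\big[\operatorname{tr}(R_\ell^{-1}H)-M-\ln\det(R_\ell^{-1}H)\big].$$

A *program* $\pi$ is a finite sequence of moves. Its cost $c(\pi)$ is the sum of their costs. Its gain $P(\pi)$ is formed from their maps and gains in the same way as $P_n$.

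**Theorem 3** *(Error exponents). For any matrix $L$ with $SM$ columns and any $t>0$,*
$$\boxed{\ \lim_{\mu\to0}\frac\mu b\ln\mathbb P[|Lx^\star|>t]=-\inf_\pi\left\{c(\pi)+\frac{t^2}{2\sigma^2\|L\mathcal BP(\pi)\mathcal BL^T\|}\right\}\ }\tag{6}$$
*with the convention $t^2/0=\infty$.*

*Proof.* See Appendix C. ∎

Taking $L=e_k^T\otimes I_M$ gives (3) and defines $V_k$. Other choices of $L$ cover a single coordinate, the excess risk, or the error of the whole network.

### D. Shape of the Exponent

For $y\ge0$, define
$$F(y)=\sup\Big\{\sum_is_i^2\prod_{j<i}(1-s_j)^2\Big\},$$
where the supremum is over finite sequences of nonnegative numbers with $\sum_is_i\le y$.

**Theorem 4** *(Range of the Gaussian approximation).*

*i) For one filter, in any dimension and with $\lambda=\|R_1\|$,*
$$V_1(t)=\inf_{y\ge0}\left\{\frac y{2\lambda}+\frac{t^2}{\sigma^2(1+F(y))}\right\}.\tag{7}$$
*Moreover,*
$$\boxed{\ V_1(t)=t^2/\sigma^2\iff\lambda t^2\le\sigma^2\ }$$

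*ii) For a network, $V_k(t)=St^2/\sigma^2$ for all sufficiently small $t$, and $V_k(t)\sim\kappa\ln t$ as $t\to\infty$. For every $t>0$,*
$$V_k(t)\le\frac{t}{\sigma\,C_{kk}\sqrt{\lambda_k}}.\tag{8}$$

*Proof.* See Appendix D. ∎

Thus the law found in [1] for detection, linear in $S$ and independent of the topology, holds in estimation for small errors. By (8), the range in which it holds shrinks as a bounded-degree network grows.

## V. Examples of Application

### A. A Single Filter

The Gaussian approximation has covariance $\varepsilon\sigma^2I/2$ and predicts the exponent $t^2/\sigma^2$. By Theorem 4, this prediction is exact until the worst-case excess risk $\lambda t^2$ reaches the noise power. Beyond that level it underestimates the error probability by an exponential factor.

Taking $y=1$ in (7) gives
$$V_1(t)\le\frac1{2\lambda}+\frac{t^2}{2\sigma^2},$$
with equality at the threshold. So $V_1$ has a corner there. The competing mechanism is one regressor of squared length $b/\mu$, aligned with a top eigenvector of $R_1$.

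The usual continuous-time surrogate also misses the constant in (2). For $M=1$ it is
$$dX=-\lambda X\,ds+\sqrt{\varepsilon(2\lambda^2X^2+\lambda\sigma^2)}\,dW.$$
Its stationary density is proportional to $(2\lambda x^2+\sigma^2)^{-1-1/(2\lambda\varepsilon)}$, so its index is $1+1/(\lambda\varepsilon)$. The true index is asymptotically about $1.796/(\lambda\varepsilon)$.

### B. A Ring

Let all $\lambda_\ell=\lambda$. Take a ring with self-weight $1/2$ and neighbor weights $1/4$. As $S\to\infty$, $f_\ell(r)$ tends to $1/\sqrt{r(1+r)}$ for consensus and to $1-\sqrt{r/(1+r)}$ for diffusion. Formula (2) gives the following rounded values.

| Scheme | $\lambda\kappa$ |
|---|---|
| Consensus on a long ring | 1.58 |
| No cooperation | 1.80 |
| Diffusion on a long ring | 3.38 |
| Centralized | $1.80\,S$ |

## VI. Concluding Remarks and Open Issues

For symmetric networks, the leading behavior of the tail index is given by (2), and the error exponents for Gaussian regressors are given by (6). Both can depend on the network, because an exceptional sample acts before mixing has time to dilute it.

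Some questions remain. Lemma 1 relies on the symmetry of $T(G)$, so directed networks, diffusion with indefinite weights, and momentum methods are not covered. For general networks, (6) is a variational formula, and we do not know the exact level at which the Gaussian regime ends.

## Appendix A: Proof of Lemma 2

Let $\gamma=(1+\lambda_{\min}(A))/2\in(0,1]$. Call a step *small* if $\|D\|\le\gamma$, and *big* otherwise.

For a small step, $-(1-\gamma)I\preceq T\preceq I$. Hence $I-T^2\succeq\gamma(I-T)$, that is,
$$|z|^2-|Tz|^2\ge\gamma\big[z^T(I-\mathcal A)z+z^T\Gamma z\big].\tag{9}$$

The law of $g(G_1)/\varepsilon$ does not depend on $\varepsilon$. By (1), it has exponential moments of every order below one. A big step has $g>\gamma/(2\lambda_*)$. Therefore, for each $\theta<1$, there is $a>0$ with
$$\mathbb E\big[e^{\theta g(G_1)/\varepsilon};\ \text{big}\big]\le Ke^{-a/\varepsilon}.\tag{10}$$

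*First bound.* Let $|z|=1$, $\varepsilon\le1$ and $U=G_1/\sqrt\varepsilon$. By (9), a small step satisfies
$$|T_1z|^p\le\exp\Big\{-\frac{\gamma\kappa'}2\big[z^T(I-\mathcal A)z+|U^T\mathcal Bz|^2\big]\Big\}.$$
The expectation of the right side is continuous in $z$ and independent of $\varepsilon$. It is also below one. Indeed, if $z^T(I-\mathcal A)z=0$, then $\mathcal Bz=z$, and $\mathbb E|U^Tz|^2>0$. By compactness, its maximum over the unit sphere is below one.

Big steps contribute $o(1)$, by Lemma 1 and (10) with $\theta=\kappa'/\kappa$. This proves the first bound.

*Second bound.* Put $z_0=z$, $z_i=T_iz_{i-1}$ and $q_i=z_{i-1}^T\Gamma_iz_{i-1}$. Then $z^TP_nz=\sum_{i\le n}q_i$.

Choose $0<\eta\le\gamma$ so that $\theta=\kappa'(1/\kappa+\eta\lambda_*)<1$, and set
$$Y_n=|z_n|^2+\eta\sum_{i\le n}q_i.$$
By (9), a small step does not increase $Y$. By Lemma 1 and $\|D\|\le2\lambda_*g$, any step multiplies $Y$ by at most
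$$e^{2g/\kappa}+2\eta\lambda_*g\le e^{2g(1/\kappa+\eta\lambda_*)}.$$
With $N=\lceil\varepsilon^{-2}\rceil$, inequality (10) therefore gives, for small $\varepsilon$,
$$\mathbb EY_N^{p/2}\le(1+Ke^{-a/\varepsilon})^N\le2.$$

For the later terms, the exponential tail in (1) gives $\|\operatorname{tr}G_1G_1^T\|_{p/2}\le K\varepsilon p\le K$. By independence, the first bound and Minkowski's inequality,
$$\Big\|\sum_{i>N}q_i\Big\|_{p/2}\le K\sum_{i\ge N}\varrho^{2i/p}\le Kp\,\varrho^{2N/p}\longrightarrow0.$$
Thus $\|z^TP_\infty z\|_{p/2}\le K$, which is the case $n=0$.

For general $n$, we have $z^T(P_\infty-P_n)z=z_n^TP'z_n$, where $P'$ is a copy of $P_\infty$ independent of $z_n$. Since $\mathbb E|z_n|^p\le\varrho^n$, the claim follows. ∎

## Appendix B: Proof of Theorem 2

*Upper bound.* We may assume $\eta<\kappa$. Take $\kappa'=\kappa-\eta/2$. A standard normal variable has $L^p$ norm at most $\sqrt p$. By Theorem 1 and Lemma 2, every coordinate of $x^\star$ has $L^p$ norm at most $K\sqrt{\varepsilon p}\le K$. Markov's inequality gives
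$$\mathbb P[|x^\star|>t]\le(K/t)^{\kappa'/\varepsilon}.$$
This yields the upper bound, with $t_0$ independent of $\varepsilon$.

*Lower bound.* Let $(\ell,r)$ attain the maximum in (2), and put $s=1/f_\ell(r)$. Then $s/(2\lambda_\ell)=\kappa\ln r$. Fix $0<\delta<(r-1)/4$.

**Step 1: an expanding direction.** For a unit vector $\xi\in\mathbb R^M$, let $G^\xi$ have the single nonzero column $\sqrt s\,\xi$, placed in block $\ell$. Write $T^\xi=T(G^\xi)$. Let $\phi$ be the unit vector proportional to $(A+rI)^{-1}Be_\ell\otimes\xi$. Since $sf_\ell(r)=1$, direct multiplication gives
$$T^\xi\phi=-r\phi.$$
The matrix $T^\xi$ is a negative rank-one perturbation of $\mathcal A$. By interlacing, its other eigenvalues lie in $[-1,1]$.

Write a vector as $a\phi+y$ with $y\perp\phi$, and suppose $|y|\le|a|$. If $\|T-T^\xi\|\le\delta$, the image of this vector under $T$ has components satisfying
$$|a'|\ge(r-2\delta)|a|,\qquad |y'|\le(1+2\delta)|a|\le|a'|.\tag{11}$$

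**Step 2: entering the cone.** Start from $z_0=Be_k\otimes\xi$. Then $\mathcal A^mz_0\to S^{-1}\mathbb 1\otimes\xi$. This limit is not orthogonal to $\phi$, because
$$\mathbb 1^T(A+rI)^{-1}Be_\ell=\frac1{1+r}.$$
Hence there are $m_0$ and $m_1$ such that $(T^\xi)^{m_1}\mathcal A^{m_0}z_0$ has $|a|>3$ and $|y|\le1$.

Let $N=m_0+m_1+n$. Let $E_n$ be the event that the first $m_0$ matrices $G_i$ lie within $\delta'$ of $0$, and the next $m_1+n$ lie within $\delta'$ of $G^\xi$. Choose $\delta'\le1$ small enough, independently of $n$. By continuity and (11), on $E_n$,
$$|z_N|\ge2(r-2\delta)^n.$$
By rotation invariance of this deterministic argument, $m_0$, $m_1$ and $\delta'$ do not depend on $\xi$.

We also have $|z_i|\le|z_{i-1}|+\|G_i\|\sqrt{q_i}$. Summing and applying Cauchy–Schwarz shows that, on $E_n$ and for all large $n$,
$$z_0^TP_\infty z_0\ge\frac{(|z_N|-1)^2}{KN}\ge(r-3\delta)^{2n}.\tag{12}$$

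**Step 3: the probability.** By (1), for each $\delta''>0$,
$$\mathbb P\big[s<\varepsilon|u_\ell|^2\le s+\delta''\big]=e^{-(\kappa\ln r+o(1))/\varepsilon}.$$
Cover the unit sphere by finitely many small caps. One of them carries a fixed fraction of this probability. The other columns of $G_1$ tend to zero in probability.

Thus, for every small $\varepsilon$, there is a $\xi$ for which each of the $N$ independent conditions in $E_n$ has probability at least $e^{-(\kappa\ln r+\delta)/\varepsilon}$.

Take $n=\lceil\ln t/\ln(r-3\delta)\rceil$. By (12), on $E_n$ the conditional variance of $\xi^Tx_k^\star$ is at least $\varepsilon\sigma^2t^2$. So $|\xi^Tx_k^\star|>t$ with conditional probability at least $e^{-1/(\sigma^2\varepsilon)}$. Therefore
$$-\varepsilon\ln\mathbb P[|x_k^\star|>t]\le\frac{\kappa\ln r+\delta}{\ln(r-3\delta)}\ln t+K,$$
where $K$ depends on neither $t$ nor $\varepsilon$. Choosing $\delta$ small and then $t_0$ large completes the proof. ∎

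## Appendix C: Proof of Theorem 3

Write $\nu(P)=\|L\mathcal BP\mathcal BL^T\|$, and let $V$ be the infimum in (6). The map of a program is the product of its maps, with the first move acting first.

Define the *size* of a jump as $\operatorname{tr}D$, and that of a drift as $\tau\sum_\ell\operatorname{tr}H_\ell$. A move of size $s$ has $\|T\|\le e^s$ and $\|\Gamma\|\le s$. Replacing pieces one at a time then gives the following stability property.

**(S)** Suppose two programs each have total size at most $K_1$ and are each cut into $N$ pieces. If the maps and gains of corresponding pieces differ by at most $\delta$, then the total gains differ by at most $K(K_1)N\delta$.

The next lemma is the Riemann-sum step. Let $m=\lceil\varepsilon^{-1/2}\rceil$.

**Lemma 3.** *Consider a string of $n>3m$ jumps with total size at most $h\le1$. Keep the first $m$ and the last $m$. Replace the others by the drift with $\tau=(n-2m)\mu$ and with $\tau H_\ell$ equal to the sum of their blocks $D_\ell$, assumed positive definite. Then the map and the gain of the string change by at most $K(h^2+\rho^m)$.*

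*Proof.* Up to errors $O(h^2)$, the map and the gain of the original string are
$$\mathcal A^n-\sum_i\mathcal A^{n-i}\Gamma_i\mathcal A^{i-1}\qquad\text{and}\qquad\sum_i\mathcal A^{i-1}\Gamma_i\mathcal A^{i-1}.$$
Replace every power $\mathcal A^j$ with $j\ge m$ by $\Pi$. This costs $O(\rho^m)$.

Let $\Sigma=\sum_{m<i\le n-m}\Pi\Gamma_i\Pi=\tau J\otimes\bar H$. The two expressions become
$$\Pi-\sum_{i\le m}\Pi\Gamma_i\mathcal A^{i-1}-\Sigma-\sum_{i>n-m}\mathcal A^{n-i}\Gamma_i\Pi$$
and
$$\sum_{i\le m}\mathcal A^{i-1}\Gamma_i\mathcal A^{i-1}+\Sigma+\sum_{i>n-m}\Pi\Gamma_i\Pi.$$
The drift has map $\Pi-\Sigma+O(h^2)$ and gain $\Sigma+O(h^2)$. So the modified string has the same first-order expansions. ∎

We also need an estimate on the cost of a random drift. Let $H$ be the sample covariance of $j$ independent $\mathcal N(0,R_\ell)$ vectors. For fixed $0<\theta<1$ and all large $j$,
$$\mathbb E\,e^{\theta j\Phi_\ell(H)}\le j^K.\tag{13}$$

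To prove (13), use Bartlett's decomposition [17]. It gives
$$j\Phi_\ell(H)=\tfrac12X_0+\tfrac12\sum_{i=1}^M\big[X_i-j-j\ln(X_i/j)\big],$$
with independent $X_0\sim\chi^2_{M(M-1)/2}$ and $X_i\sim\chi^2_{j_i}$, where $j_i=j-i+1$. The term $X_0$ contributes a constant factor. The term with index $i$ contributes
$$\Big(\frac je\Big)^{\theta j/2}\,\frac{\Gamma_{\rm E}\big((j_i-\theta j)/2\big)}{2^{j_i/2}\,\Gamma_{\rm E}(j_i/2)}\Big(\frac2{1-\theta}\Big)^{(j_i-\theta j)/2},$$
where $\Gamma_{\rm E}$ is Euler's gamma function. By Stirling's formula, this is $j^{O(1)}$.

### Upper bound

Fix $0<\theta<1$, $\eta>0$ and a large number $W$. By Theorem 1 and the chi-square moment generating function,
$$\mathbb P\big[|Lx^\star|>t\mid\text{regressors}\big]\le(1-\theta)^{-SM/2}\exp\Big\{-\frac{\theta t^2}{2\varepsilon\sigma^2\nu(P_\infty)}\Big\}.\tag{14}$$

**Step 1: truncation.** Put $n=\lfloor\tau_0/\mu\rfloor$. Apply Lemma 2 and Markov's inequality to each diagonal entry of $P_\infty-P_n$. For $\tau_0$ large enough,
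$$\nu(P_\infty)\le\nu(P_n)+\eta$$
except with probability $e^{-W/\varepsilon}$.

By Chernoff's bound, for $K_1$ large enough, the first $n$ steps have total size at most $K_1$, again except with probability $e^{-W/\varepsilon}$. We work outside these two exceptional events.

**Step 2: reduction to a program.** Cut the first $n$ steps greedily into strings. Each string either has size at most $h$ or is a single step. Any two consecutive strings have total size above $h$, so there are at most $N=\lfloor2K_1/h\rfloor+1$ strings.

Apply Lemma 3 to each string longer than $3m$. Its sample covariances are almost surely positive definite for small $\varepsilon$. This produces a program $\pi$. By (S),
$$|\nu(P(\pi))-\nu(P_n)|\le KN(h^2+\rho^m)\le\eta,$$
provided we first fix $h$ small and then take $\varepsilon$ small.

Let $V^\eta$ be the infimum in (6) with $\nu(P(\pi))+2\eta$ in place of $\nu(P(\pi))$. We have shown that
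$$\frac{t^2}{2\sigma^2\nu(P_\infty)}\ge V^\eta-c(\pi).\tag{15}$$

**Step 3: summing over cuttings.** There are at most $(n+1)^N$ ways to cut $n$ steps into at most $N$ strings. For each fixed cutting, the costs of the resulting moves are independent.

There are at most $3mN$ jumps, and each has $c/\varepsilon\sim\frac12\chi^2_{SMb}$. There are at most $N$ drifts. For each drift, $c/\varepsilon$ is a sum of $S$ independent variables of the form in (13), with $m\le j\le nb$. Hence
$$\mathbb E\,e^{\theta c(\pi)/\varepsilon}\le K^{mN}(nb)^{KN}=e^{o(1/\varepsilon)},$$
uniformly over fixed cuttings. Combining this with (14) and (15),
$$\limsup_{\varepsilon\to0}\varepsilon\ln\mathbb P[|Lx^\star|>t]\le-\min\{W,\theta V^\eta\}.$$

It remains to check that $V^\eta\to V$ as $\eta\to0$. If $V=\infty$, all gains have $\nu=0$ and the claim is clear. If $0<V<\infty$, only programs with $\nu+2\eta\ge t^2/(2\sigma^2V)$ can give a value below $V$. Therefore
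$$V^\eta\ge V\big(1-4\eta\sigma^2V/t^2\big).$$
The case $V=0$ is trivial. Letting $\eta\to0$, $\theta\to1$ and $W\to\infty$ proves the upper bound.

### Lower bound

Fix a program $\pi$ with $\nu(P(\pi))>0$, and a large integer $N$. We force the first steps of the data to imitate $\pi$.

For a jump with matrix $G$ and cost $c$, require one step to lie within $N^{-2}$ of $G$. From the Gaussian density, this has probability at least $e^{-(c+o(1))/\varepsilon}$.

For a drift $(\tau,H_1,\dots,H_S)$, use $N$ strings of $\lfloor\tau/(N\mu)\rfloor$ steps. Impose two conditions on each string:

- The first $m$ and last $m$ steps have total size at most $N^{-2}$. The probability of this tends to one.
- The remaining steps have sample covariances within $N^{-2}$ of the $H_\ell$.

The function $\Phi_\ell(H)$ is the Kullback–Leibler divergence of $\mathcal N(0,H)$ from $\mathcal N(0,R_\ell)$. By the change-of-measure lower bound in Cramér's theorem [18], the second condition has probability at least
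$$\exp\Big\{-\frac1\varepsilon\Big[\frac\tau N\sum_\ell\Phi_\ell(H_\ell)+o(1)\Big]\Big\}.$$

Each such string has size $O(1/N)$. By Lemma 3, its map and gain are within $O(N^{-2})+o(1)$ of those of the drift $(\tau/N,H_1,\dots,H_S)$. Composing $N$ copies of that drift gives exactly the original drift.

All the conditions concern disjoint sets of steps. By independence, (S), and $P_\infty\succeq P_n$, we have
$$\nu(P_\infty)\ge\nu(P(\pi))-O(1/N)-o(1)$$
with probability at least $e^{-(c(\pi)+o(1))/\varepsilon}$.

On this event, apply the Gaussian tail estimate along a top eigenvector of the conditional covariance of $Lx^\star$. Letting $\varepsilon\to0$ and then $N\to\infty$ gives
$$\liminf_{\varepsilon\to0}\varepsilon\ln\mathbb P[|Lx^\star|>t]\ge-c(\pi)-\frac{t^2}{2\sigma^2\nu(P(\pi))}.$$
Optimizing over $\pi$ completes the proof. ∎

## Appendix D: Proof of Theorem 4

*Part i).* Here $\mathcal A=\mathcal B=I$. A drift satisfies
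$$2z^T\Gamma z=|z|^2-|Tz|^2.$$
A jump satisfies the same identity with $|Dz|^2$ added on the right.

Let $z_0,z_1,\dots,z_n$ be the successive images of $z_0$ under a program. Summing these identities,
$$2z_0^TP(\pi)z_0=|z_0|^2-|z_n|^2+\sum_{\text{jumps }j}|D^{(j)}z_{j-1}|^2.\tag{16}$$

We claim that the last sum is at most $F(y)|z_0|^2$, where $y$ is the total size of the jumps. Use induction on the number of moves. An initial drift is a contraction and contributes nothing to the sum. For an initial jump $D$, followed by jumps of total size $y'$,
$$|Dz|^2+F(y')|(I-D)z|^2\le\max_{d\in\operatorname{spec}D}\big[d^2+(1-d)^2F(y')\big]\,|z|^2\le F(y'+\operatorname{tr}D)\,|z|^2.$$
This proves the claim. Since $y\le2\lambda c(\pi)$, we obtain "$\ge$" in (7).

For the converse, let $\xi$ be a unit top eigenvector of $R_1$. Use the jumps $D^{(j)}=s_j\xi\xi^T$, which cost $\sum_js_j/(2\lambda)$ in total. Follow them by the zero-cost drift with $H_1=R_1$ and $\tau\to\infty$. Equation (16) with $z_0=\xi$ gives "$\le$" in (7).

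By (7), $V_1(t)=t^2/\sigma^2$ if and only if
$$\frac{\lambda t^2}{\sigma^2}\cdot\frac{F(y)}{1+F(y)}\le\frac y2\qquad\text{for all }y\ge0.$$
For $y\le2$, every factor $(1-s_j)^2$ is at most one, so $F(y)=y^2$. Then $F/(1+F)\le y/2$, with equality at $y=1$. For $y>2$, we have $F/(1+F)\le1<y/2$. The condition is therefore equivalent to $\lambda t^2\le\sigma^2$.

*Part ii).* Let $L=e_k^T\otimes I_M$. The zero-cost drift with $H_\ell=R_\ell$ and $\tau\to\infty$ has $\nu\to1/(2S)$. Hence $V_k(t)\le St^2/\sigma^2$.

For the reverse inequality, take a program with cost $c\le1$. Start from $z_0=Be_k\otimes\xi$ with $|\xi|=1$, so that $|\Pi z_0|^2=1/S$. The cost of a jump is at least $g(G)$, and drifts are contractions. By Lemma 1, all images of $z_0$ have norm at most $e^{1/\kappa}$.

Follow the quantity $|\Pi z|^2$ plus twice the accumulated gain. A drift leaves it unchanged. A jump increases it by at most $(4\|D\|+\|D\|^2)|z|^2$, and $\|D\|$ is at most $2\lambda_*$ times the cost of that jump. Thus
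$$2\nu(P(\pi))\le\frac1S+Kc.$$
It follows that
$$c+\frac{t^2}{2\sigma^2\nu(P(\pi))}\ge c+\frac{St^2}{\sigma^2}(1-SKc).$$
The right side is at least $St^2/\sigma^2$ when $S^2Kt^2\le\sigma^2$. Programs with $c>1$ cannot do better when $St^2\le\sigma^2$. So $V_k(t)=St^2/\sigma^2$ for small $t$.

The relation $V_k(t)\sim\kappa\ln t$ follows from Theorems 2 and 3, because $t_0$ in Theorem 2 does not depend on $\mu$.

Finally, take one jump of size $s$ at agent $k$, along a top eigenvector of $R_k$. It has cost $s/(2\lambda_k)$ and $\nu=sC_{kk}^2$. Minimizing the expression in (6) over $s$ gives (8). ∎
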